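\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz-cd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tV}{\widetilde{\mathcal{V}}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\tM}{\widetilde{\mathscr{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
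\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Star}{Star}

\title[Birational invariance for all tropical lifts]{Birational Invariance of Punctured Log Gromov-Witten Theory for All Tropical Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX\to X$ be a log modification of a log smooth target. We prove that the virtual structure sheaf of the space of punctured maps marked by any tropical lift of a type $\tau$ pushes forward to the virtual structure sheaf for $\tau$. No hypothesis on the dimension of the lift is needed, and no lattice index appears. We extend this to the entire moduli space of punctured maps, with no type fixed. In Chow groups we give a closed formula for the change of the refined punctured class under blowups, solving a problem of Battistella, Nabijou and Ranganathan.
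\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abramovich and Wise \cite{AW} proved that the virtual class of the space of stable log maps is unchanged by a log modification $\pi:\tX\to X$ of the target. For the punctured maps of \cite{ACGS} the question is harder. The stack of punctured maps to an Artin fan can be non-reduced and of impure dimension, so one usually fixes a realizable tropical type $\tau$. The modification replaces $\tau$ by finitely many \emph{tropical lifts} $\gamma$, whose cones embed in the cone of $\tau$. Johnston described stabilization for each such pair by a cartesian square \cite[Theorem 1.1]{J1}, and deduced \cite[Theorem 1.2]{J1} that
\begin{equation}\label{old}
s_*[\sM(\tX/B,\gamma)]^{\vir}=\frac1{m_\gamma}[\sM(X/B,\tau)]^{\vir}\qquad\text{if }\dim\gamma=\dim\tau,
\end{equation}
where $m_\gamma$ is the index of one lattice in the other. For the remaining lifts the two virtual dimensions differ.

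There has been recent progress in two directions. Johnston \cite{J2} inserts evaluation classes on the left of \eqref{old}, for realizable types, and expands the result as a sum over strata whose coefficients are equivariant integrals on toric varieties. Herr, Holmes and Spelier \cite{HHS} construct a different virtual class, on a space of pierced maps, which is invariant after summing over all lifts of the discrete data. The refined class of Battistella, Nabijou and Ranganathan \cite{BNR}, which is defined on the whole space of punctured maps, is known not to be invariant.

We show that in $K$-theory invariance holds exactly, for every individual lift and also for the whole moduli space. We work over an algebraically closed field $\kk$ of characteristic zero. Let $X\to B$ be projective and log smooth, with $B$ log smooth or the standard log point. We assume that $X$ is tropicalized by a cone complex $\Sigma$, and that $\pi$ is induced by a subdivision $\tS\to\Sigma$. Let $\sM$ be a quasi-compact open substack of the stack of stable punctured maps to $X/B$ of genus $g$ with $n$ markings. If $2g-2+n\le0$ we require the maps to be non-constant. Let $\tM$ be the stack of stable punctured maps to $\tX/B$ whose stabilization lies in $\sM$, and let $\fM$ be the stack of punctured maps to the relative Artin fan $\cX$. Our starting point is a version of Johnston's square in which no type is fixed.

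\begin{theorem}\label{mthm1}
There is a diagram with cartesian squares and strict horizontal arrows
\[\begin{tikzcd}
\tM\arrow{r}\arrow[d,"s"']&\fM'\arrow{r}\arrow{d}&\tV\arrow[d,"p"]\\
\sM\arrow{r}&\fM\arrow{r}&\cV
\end{tikzcd}\]
in which $\cV$ and $\tV$ are the stacks of tropical punctured maps and of their lifts. The map $\fM\to\cV$ is smooth, and $p$ is proper and of DM type. The stack $\fM'$ is strict and \'etale over the stack of punctured maps to $\widetilde{\cX}$, and the obstruction theory of $\sM$ pulls back to that of $\tM$.
\end{theorem}

Write $\sM_\tau$ for the part of $\sM(X/B,\tau)$ lying over $\sM$. A type on $\tS$ can lift several types on $\Sigma$, so we regard $\tau$ as part of the data of a lift $\gamma$. We write $\tM_\gamma$ for the open and closed part of $\sM(\tX/B,\gamma)$ over $\tM$ on which the vertices of $\gamma$ contracted by stabilization are exactly those inserted into $\tau$. For decorated lifts this condition is automatic. Let $G_0$ denote the Grothendieck group of coherent sheaves.

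\begin{theorem}\label{mthm2}
For every realizable type $\tau$ and every tropical lift $\gamma$ of $\tau$, of any dimension,
\[s_*\cO^{\vir}_{\tM_\gamma}=\cO^{\vir}_{\sM_\tau}\qquad\text{in }G_0(\sM_\tau).\]
\end{theorem}

By the projection formula, each $K$-theoretic invariant of type $\tau$ can therefore be computed on any one lift, using the pulled back insertions. Pushforward theorems for virtual structure sheaves along a full log modification, over a log smooth base, were proved in \cite{CHL,ACH}. A single lift corresponds to only one stratum of such a modification.

A virtual structure sheaf does not need an equidimensional base, so one can ask for invariance without choosing $\tau$ at all. Let $\cO^{\vir}_{\red}\in G_0(\sM)$ be the virtual pullback of $\cO_{\fM_{\red}}$. Upstairs, keep the open and closed part of $\fM'_{\red}$ on which ordinary markings remain ordinary. Let $\Delta$ be the closed locus in it where some puncture lies on a contracted component, and let $\cO^{\vir}_{\red}(-\Delta)\in G_0(\tM)$ be the virtual pullback of the ideal sheaf of $\Delta$.

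\begin{theorem}\label{mthm3}
We have $s_*\cO^{\vir}_{\red}(-\Delta)=\cO^{\vir}_{\red}$ in $G_0(\sM)$.
\end{theorem}

More generally, Theorem \ref{euler} computes the pushforward for any union of strata upstairs, such as the locus with given contact orders. The passage to the reduced structure cannot be avoided: Example \ref{nonred} shows that the universal identity behind Theorem \ref{mthm3} fails for the natural scheme structure, whatever perfect complex is used as a twist.

Our application concerns the refined class of a simple normal crossings pair. The introduction of \cite{BNR} poses the problem of finding an explicit formula for the difference between the refined classes of $X$ and of an iterated blowup $\tX$, preferably in terms of tropical moduli. Let $\Lambda'$ be numerical data on $\tX$ lifting $\Lambda$. In Section \ref{sref} we write down piecewise polynomials $F_\Lambda$ and $F_{\Lambda'}$ on the cones of types on $\Sigma$. They depend only on the slopes of the legs and the positions of the vertices carrying them.

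\begin{theorem}\label{mthm4}
In the rational Chow group of $\sM_\Lambda$,
\[s_*[\tM_{\Lambda'}]^{\rf}-[\sM_\Lambda]^{\rf}=\sum_\tau\frac{1}{|\Aut\tau|}\,\iota_{\tau*}\big(\widehat P_\tau\cap[\sM_\tau]^{\vir}\big).\]
Here $\widehat P_\tau$ is the polynomial in cotangent classes and evaluations of boundary divisors associated with
\[P_\tau=\sum_{\tau_0<\dots<\tau_r=\tau}(-1)^rR_{\tau_r\tau_{r-1}}\cdots R_{\tau_1\tau_0}\,E_{\tau_0}(F_{\Lambda'}-F_\Lambda),\]
where the sum runs over chains of admissible faces, and $R$ and $E$ are the elementary operations \eqref{Rdef} and \eqref{Edef}.
\end{theorem}

The key step is to show that the lifts specializing a given lift form a fan with convex support. This makes $p$ proper, and gives Theorem \ref{mthm2} by toric vanishing. The comparison of moduli spaces follows the strategy of \cite{AW,J1}. The Chow computation uses Brion's equivariant multiplicities \cite{Br}. Toric localization is used in a similar way in \cite{PRSS} for Artin fans and in \cite{J2} for realizable types.

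\section{Logarithmic and tropical preliminaries}

For a cone $\sigma$ we write $\sigma^\circ$ for its relative interior, $\spn\sigma$ for its real span, $N_\sigma$ and $M_\sigma$ for its lattice and dual lattice, and $Q_\sigma=\sigma^\vee\cap M_\sigma$. Its Artin cone is $\cA_\sigma=[\Spec\kk[Q_\sigma]/T_\sigma]$. We write $\rho\le\sigma$ for a face.

We fix a map $\Sigma\to\Sigma_B$ of finite cone complexes, in which each cone is embedded, and compatible strict maps $X\to\cA_\Sigma$ and $B\to\cA_{\Sigma_B}$. Then $X\to\cX=\cA_\Sigma\times_{\cA_{\Sigma_B}}B$ is strict and smooth, and $\tX=X\times_{\cX}\widetilde{\cX}$. Let $\mathcal B$ be $\cA_{\Sigma_B}$ if $B$ is log smooth, and its closed point if $B$ is the log point. In both cases $B\to\mathcal B$ is smooth.

\begin{definition}
Let $Q$ be a sharp fs monoid with dual cone $\omega$. A \emph{tropical punctured map} over $Q$ consists of:
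\begin{enumerate}
\item a connected genus-weighted graph $\Gamma$ with $n$ legs and edge lengths $\ell_e\in Q\setminus0$;
\item a cone $\sigma(x)\in\Sigma$ for each vertex, edge and leg $x$;
\item positions $h_v:Q_{\sigma(v)}\to Q$ for the vertices, and slopes $u_x\in N_{\sigma(x)}$ for the oriented edges and legs, the slopes vanishing in $\Sigma_B$.
\end{enumerate}
Over each point of $\omega^\circ$ these must define a map $h:\Gamma\to\Sigma$ with the given slopes, sending each vertex, each open edge and a short open initial segment of each leg into the interior of its cone.

The \emph{puncturing ideal} $K\subset Q$ is generated by the $h_v(\lambda)$, where $v$ carries a leg $L$ and $\lambda\in Q_{\sigma(L)}$ has $\lambda(u_L)<0$. If $B$ is the log point, we require the image in $Q$ of the generator of $\overline{\mathcal M}_B$ to be non-zero, and add it to $K$. A leg is \emph{ordinary} if $u_L\in\sigma(L)$, and \emph{punctured} otherwise.
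\end{definition}

Forgetting lengths and positions gives a \emph{type} $\tau$. Thus all types in this paper are realizable. We also write $\tau$ for the cone carrying the universal family, and $K_\tau\subset Q_\tau$ for its puncturing ideal. A face $\rho\le\tau$ is \emph{admissible} if no element of $K_\tau$ vanishes on $\rho$. Equivalently, the family over $\rho$ is again a tropical punctured map after contracting edges of length zero. In that case $\rho$ is the cone of its type.

Let $\cV$ be the stack sending an fs log scheme $S$ to the groupoid of collections of tropical punctured maps over the stalks of $\overline{\mathcal M}_S$, compatible with generization, whose puncturing ideals map to zero in $\cO_S$. We use the following restatement of \cite[\S\S2--3]{ACGS} in the language of \cite{CCUW}. For simple normal crossings pairs see also \cite[\S1]{BNR}.

\begin{proposition}\label{found}
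\begin{enumerate}
\item $\cV$ is an algebraic stack with log structure, with strict \'etale charts
\[\cV_{\le\tau}=[\Spec(\kk[Q_\tau]/K_\tau)/T_\tau].\]
Its reduced strata are the quotients of $BT_\tau$ by $\Aut\tau$.
\item A punctured map to $\cX$ over $S\to B$ is the same as a log curve over $S$ together with an object of $\cV(S)$ having the same metrized graphs and the same map to $\mathcal B$. In particular $\fM\to\cV$ is strict and smooth.
\item Let $\iota_\tau:\cV_\tau\to\cV$ be the finite map which over $\cV_{\le\tau'}$ is the disjoint union of the stacks $[\Spec\kk[Q_{\tau'}\cap\tau^\perp]/T_{\tau'}]$, one for each identification of the type $\tau$ with an admissible face of $\tau'$. Then $\fM(\cX/B,\tau)=\fM\times_{\cV}\cV_\tau$.
\end{enumerate}
\end{proposition}

The reason for (2) is that a map to an Artin cone is a map of ghost sheaves, and the prestable puncturing with a given ghost sheaf exists exactly when $K$ maps to zero. Smoothness is then inherited from $B\to\mathcal B$ and from the tropicalization of the stack of log curves. Part (3) is the description of the canonical idealized structure for a realizable type.

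As $\sM$ is quasi-compact, we may replace $\cV$ and $\fM$ by finite type open substacks, so that there are finitely many types. Let $\mathcal Z\to\cV$ be of finite type, and let $\zeta$ lie in $G_0(\mathcal Z)$ or in the rational Chow group $A_*(\mathcal Z)$ of \cite{Kr}. We write $\zeta^{\vir}$ for the class on $\sM\times_{\cV}\mathcal Z$ obtained by flat pullback along $\fM\to\cV$ and virtual pullback along $\sM\to\fM$. Thus $[\sM_\tau]^{\vir}=[\cV_\tau]^{\vir}$ and $\cO^{\vir}_{\sM_\tau}=[\cO_{\cV_\tau}]^{\vir}$.

Both pullbacks commute with proper pushforward of DM type. For $G_0$ see \cite[\S2.3]{Qu}, and for $A_*$ see \cite[Theorem 4.1]{Man} and \cite[Appendix B]{BS}, as used in \cite[\S6]{J1}. So if $q:\mathcal Z'\to\mathcal Z$ is proper of DM type, with base change $s$ over $\sM$, then
\begin{equation}\label{commute}
s_*(\zeta^{\vir})=(q_*\zeta)^{\vir}.
\end{equation}

\section{Tropical lifts and their stars}

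\begin{definition}
A \emph{lift} of a tropical punctured map $h:\Gamma\to\Sigma$ over $Q$ is a tropical punctured map $\widetilde h:\widetilde\Gamma\to\tS$ over $Q$, with cones denoted $\ts(x)$, such that:
\begin{enumerate}
\item $\widetilde\Gamma$ is obtained by inserting \emph{new} bivalent vertices of genus zero into the edges and legs of $\Gamma$;
\item the composite to $\Sigma$ is $h$, each leg $L$ being prolonged linearly inside $\sigma(L)$;
\item at each new vertex $v$, the slope does not lie in $\spn{\ts(v)}$.
\end{enumerate}
\end{definition}

The types of lifts are the tropical lifts of \cite[Definition 4.1]{J1}. We record three consequences of the definition.

First, over a real point the new vertices on an edge are forced: they are the points where the edge changes cones of $\tS$. A maximally prolonged leg $L$ is likewise cut into open \emph{segments}, one for each cone $\kappa\in\tS$ such that $L$ meets $\kappa^\circ$ and $u_L\in\spn\kappa$. A lift is exactly a choice of one segment on every leg. In particular a type has finitely many lifts, and a lift has no automorphisms over $\Gamma$.

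Second, by (3) the position of a new vertex is a rational linear function of $h$. So for a lift $\gamma$ of $\tau$ the map $\spn\gamma\to\spn\tau$ is injective, and $\gamma^\circ\subset\tau^\circ$.

Third, $K$ is contained in the puncturing ideal $\widetilde K$ of the lift. Indeed, let $v'$ be the last vertex on a leg $L$ based at $v$, at distance $t\in Q$ from $v$. If $\lambda\in Q_{\sigma(L)}$ and $\lambda(u_L)<0$, then $\widetilde h_{v'}(\lambda)\in\widetilde K$ and $h_v(\lambda)=\widetilde h_{v'}(\lambda)+|\lambda(u_L)|\,t$.

Let $\tV$ be the stack of objects of $\cV$ together with compatible lifts for which $\widetilde K$ maps to zero, and let $p:\tV\to\cV$ be the forgetful map. The charts $\tV_{\le\gamma}$ are those of the stack of tropical punctured maps to $\tS$, so $\tV$ is strict and \'etale over that stack. The preimage of $\cV_{\le\tau}$ has an open cover by the $\tV_{\le\gamma}$, with $\gamma$ running over the lifts of admissible faces of $\tau$. We define $\tV_\gamma$ as in Proposition \ref{found}(3).

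Cones of different lifts can overlap in $\tau$. The next lemma shows that this does not happen near a fixed lift.

\begin{lemma}\label{star}
Let $\gamma$ be a lift of an admissible face $\rho\le\tau$. As $\gamma'$ runs over the lifts of admissible faces of $\tau$ having the lift $\gamma$ as a face, the cones $(\gamma'+\spn\gamma)/\spn\gamma$ are distinct and form a fan $\Star(\gamma)$ with support $(\tau+\spn\rho)/\spn\gamma$.
\end{lemma}

\begin{proof}
The collection is closed under taking faces, since a face of $\gamma'$ containing $\gamma$ is admissible. Fix $x\in\gamma^\circ\subset\rho^\circ$. The tangent cone of $\tau$ at $x$ is $\tau+\spn\rho$. A vector $w$ lies in $\gamma'^\circ+\spn\gamma$ if and only if $x+\epsilon w\in\gamma'^\circ$ for all small $\epsilon>0$. So we must show that for each $w\in\tau+\spn\rho$ exactly one $\gamma'$ has this property. Let $h_\epsilon$ be the tropical map at $x+\epsilon w$.

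Let $L$ be a leg of $\tau$, with vertex $v$ and cone $\sigma(L)$, and let $\kappa_L\in\tS$ be the cone of the corresponding leg of $\gamma$. Choose $t_L>0$ with $h_0(v)+t_Lu_L\in\kappa_L^\circ$. For small $\epsilon$ the point $h_\epsilon(v)+t_Lu_L$ lies in $\sigma(L)$. Indeed, an element of $Q_{\sigma(L)}$ is either positive on $\kappa_L^\circ$, or vanishes on $\kappa_L$ and hence on $u_L$. This point therefore lies in the interior of a cone $\kappa'_L\ge\kappa_L$ of $\tS$, independent of small $\epsilon>0$. As $u_L\in\spn{\kappa_L}$, the cone $\kappa'_L$ defines a segment of $L$. These segments give a lift of $h_\epsilon$. Since there are finitely many lifts and their cones are polyhedral, its type $\gamma'$ is independent of small $\epsilon>0$.

The point $x$ lies in the closed cone $\gamma'$, and there it gives a subdivision of $h_0$ whose cells map to cones of $\tS$. Each new vertex of this subdivision is a limit of new vertices $v'$ of $\gamma'$. It lies in a face of $\ts(v')$, so it satisfies (3). On $L$, the last vertex therefore comes before $t_L$. The interval from it to $t_L$ lies in $\kappa'_L\cap\spn{\kappa_L}=\kappa_L$, and so its interior lies in $\kappa_L^\circ$. Hence $x$ lies in an admissible face of $\gamma'$ with leg cones $\kappa_L$, and this face is $\gamma$.

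For uniqueness, the leg cones of any $\gamma'\ge\gamma$ contain the $\kappa_L$ as faces. Modulo $\spn{\kappa_L}$ the leg $L$ of $h_\epsilon$ is a single point, and the cones in $\sigma(L)$ containing $\kappa_L$ have disjoint interiors. So the segments are determined.
\end{proof}

Let $Y_\gamma$ be the toric variety with fan $\Star(\gamma)$ and character lattice $M_\tau\cap\gamma^\perp$.

\begin{proposition}\label{local}
The map $p$ is proper and of DM type. With $\gamma,\rho,\tau$ as in Lemma \ref{star}, let $\mathcal Y_\gamma$ be the reduced closure of the stratum $\gamma$ in $p^{-1}(\cV_{\le\tau})$, pulled back along $\Spec\kk[Q_\tau]\to\cA_\tau$. Then $\mathcal Y_\gamma$ has coarse space $Y_\gamma$, and
\begin{equation}\label{vanish}
R\Gamma(\mathcal Y_\gamma,\cO)=R\Gamma(Y_\gamma,\cO)=\kk[Q_\tau\cap\rho^\perp].
\end{equation}
\end{proposition}

\begin{proof}
The stack $\mathcal Y_\gamma$ has an open cover by the quotients
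\[\big[(\Spec\kk[Q_{\gamma'}\cap\gamma^\perp]\times T_\tau)/T_{\gamma'}\big],\qquad\gamma'\ge\gamma.\]
The map $T_{\gamma'}\to T_\tau$ has finite kernel, because $N_{\gamma'}\to N_\tau$ is injective. So the action is proper with finite stabilizers. The ring of invariants is $\kk[M_\tau\cap\gamma'^\vee\cap\gamma^\perp]$, which is the chart of $Y_\gamma$ given by $\gamma'$. Thus $\mathcal Y_\gamma$ is a DM stack with a proper coarse moduli map to $Y_\gamma$. In characteristic zero this gives the first equality in \eqref{vanish}.

By Lemma \ref{star}, the support of $\Star(\gamma)$ is the preimage of the cone $(\tau+\spn\rho)/\spn\rho$. Hence $Y_\gamma\to\Spec\kk[Q_\tau\cap\rho^\perp]$ is proper \cite[Theorem 3.4.11]{CLS}. The support is convex, so $H^i(Y_\gamma,\cO)=0$ for $i>0$ by Demazure vanishing \cite[Theorem 9.2.3]{CLS}. The global functions are spanned by the characters in $M_\tau\cap\gamma^\perp$ that are non-negative on $\tau+\spn\rho$. These form $Q_\tau\cap\rho^\perp$, which proves \eqref{vanish}.

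Finally, $p$ is of finite type with finite relative stabilizers. A map from the spectrum of a valuation ring factors through the reduced closure of the stratum containing its generic point. So the valuative criteria for $p$ follow from those for the $\mathcal Y_\gamma$.
\end{proof}

\section{The universal modification}

We now prove Theorem \ref{mthm1}, with $\fM'=\fM\times_{\cV}\tV$.

Let $C/S$ be a log curve, and let $\widetilde\Gamma$ be a subdivision of its tropicalization with lengths in $\overline{\mathcal M}_S$. This determines a log modification $c:\tC\to C$, where $\tC$ is a log curve with tropicalization $\widetilde\Gamma$; see \cite[\S5.1]{J1}. The map $c$ contracts chains of rational curves, and $Rc_*\cO_{\tC}=\cO_C$ after any strict base change.

\begin{lemma}\label{curves}
\begin{enumerate}
\item For a strict square-zero extension $S\subset S'$, subdivision gives an equivalence between the extensions of $C$ to $S'$ and those of $\tC$.
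\item Over a geometric log point, $(C,\widetilde\Gamma)\mapsto\tC$ is an equivalence onto log curves with a chosen proper subset of components, each smooth and rational with two special points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Automorphisms, extensions and obstructions are governed by the cohomology of the log tangent bundle, tensored with the ideal of $S$. These groups agree, since $T^{\log}_{\tC}=c^*T^{\log}_C$ and $Rc_*\cO=\cO$.

(2) A log curve over a log point is a prestable curve with the following data at each node: a length $\ell$, and an isomorphism of the product of the two tangent lines with the line attached to $\ell$. The tangent lines at two points of $\mathbb P^1$ are canonically dual. So the isomorphisms along a chain of $r$ chosen components multiply to one for the node to which the chain contracts. The automorphism group $\mathbb G_m^r$ of the chain acts simply transitively on the tuples with a given product. For a chain ending in a marking, it acts simply transitively on all tuples.
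\end{proof}

An $S$-point of $\fM'$ gives $\tC$ and a tropical punctured map to $\tS$ on its graphs. By Proposition \ref{found}(2) this is a punctured map $\tC^\circ\to\widetilde{\cX}$. The resulting morphism from $\fM'$ to the stack of such maps is strict, as both sides have ghost stalks $Q_\gamma$. It is \'etale by Lemma \ref{curves}(1), because tropical data extend uniquely over a strict thickening and $K\subset\widetilde K$.

The map $c$ extends to $\tC^\circ\to C^\circ$, compatibly with the maps to $\cX$. To see this, note that near a puncture $\mathcal M_{C^\circ}$ is generated over $\mathcal M_C$ by lifts of elements $\lambda\in Q_{\sigma(L)}$ with $\lambda(u_L)<0$. These pull back to sections of $\mathcal M_{\tC^\circ}$, and we need their images in $\cO_{\tC}$ to vanish. At the puncture this holds by definition. Elsewhere along the contracted chain, $\lambda\circ\widetilde h$ is the sum of $\widetilde h_{v'}(\lambda)\in\widetilde K$ and a section of $\overline{\mathcal M}_{\tC}$, where $v'$ is the last vertex on $L$. So it holds there too.

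A point $f:C^\circ\to X$ of $\sM\times_{\fM}\fM'$ therefore gives a punctured map $\widetilde f:\tC^\circ\to X\times_{\cX}\widetilde{\cX}=\tX$.

\begin{lemma}\label{constant}
Let $\widetilde f$ be a punctured map to $\tX$ over a log point. Let $E$ be a smooth rational component on which $\pi\widetilde f$ is constant, with vertex $v$.
\begin{enumerate}
\item If $E$ has one special point, then $\widetilde f$ is constant on $E$.
\item If $E$ has two special points, then their slopes are $\pm u$ for some $u$, and $\widetilde f$ is non-constant on $E$ if and only if $u\notin\spn{\ts(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\in\Sigma$ be the cone of the point $\pi\widetilde f(E)$. For $\lambda\in Q_\sigma$, the line bundle on $E$ attached to $\lambda$ is pulled back from a point. Its degree is, up to sign, the sum of the $\lambda(u_x)$ over the special points. So the outgoing slopes sum to zero in $N_\sigma$.

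If all slopes lie in $\spn{\ts(v)}$, then $E$ maps into a single open stratum of $\tX$. The fibres of $\pi$ on this stratum are tori, so $\widetilde f$ is constant on $E$. If some slope does not, the corresponding special point maps to a deeper stratum than the generic point, and $\widetilde f$ is non-constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1}]
By Lemma \ref{constant}(2), the map $\widetilde f$ constructed above is non-constant on the new components. It is stable along the others because $f$ is. We obtain a strict morphism $\Phi:\sM\times_{\fM}\fM'\to\tM$.

The morphism $\Phi$ is \'etale. An extension of $\widetilde f$ over a square-zero thickening determines an extension of the point of $\fM'$, by the \'etaleness proved above. The extended map $\tC\to X\times_{\cX}C$ then factors uniquely through $C$, because $c_*\cO=\cO$. As $X\to\cX$ is strict, this is the required extension of $f$.

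Next, $\Phi$ is an equivalence on geometric points. Let $\widetilde f$ be stable. By Lemma \ref{constant}(1), $\pi\widetilde f$ contracts no rational component with one special point. So stabilization contracts exactly the rational components with two special points on which $\pi\widetilde f$ is constant. These must be declared new, and by our assumption on $\sM$ they are not all of the components. Lemma \ref{curves}(2) gives the log curve $C$, uniquely. By Lemma \ref{constant}(2), the tropicalization of $\widetilde f$ is a lift of a tropical punctured map on the graph of $C$. As $K\subset\widetilde K$, we obtain a point of $\fM'$. The map $\tC\to X\times_{\cX}C$ is constant on the contracted chains, since it is constant in $X\times C$ and the stabilizers of $\cX$ are affine. So it descends uniquely to $C$.

Hence $\Phi$ is an isomorphism. The two obstruction theories are those for lifting along the smooth maps $X\to\cX$ and $\tX\to\widetilde{\cX}$. They are identified by
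\[Rc_*\widetilde f^*T^{\log}_{\tX/B}=Rc_*c^*f^*T^{\log}_{X/B}=f^*T^{\log}_{X/B},\]
which matches the torsors of local lifts, as in \cite[\S6]{AW} and \cite[\S6]{J1}. The remaining claims are in Propositions \ref{found} and \ref{local}.
\end{proof}

It follows that $\tM_\gamma=\sM\times_{\cV}\tV_\gamma$. Moreover, for a class $\zeta$ on $\tV$ or $\tV_\gamma$, the class $\zeta^{\vir}$ agrees with the one defined by the obstruction theory of $\tX$.

\section{Proof of the invariance theorems}

\begin{proof}[Proof of Theorem \ref{mthm2}]
Consider $p_\gamma:\tV_\gamma\to\cV_\tau$. Over the chart of $\cV_\tau$ given by a face $\tau\le\tau'$, and after pulling back to $\Spec\kk[Q_{\tau'}]$, it is the map $\mathcal Y_\gamma\to\Spec\kk[Q_{\tau'}\cap\tau^\perp]$. By \eqref{vanish} and flat base change, the natural map
\[\cO_{\cV_\tau}\longrightarrow Rp_{\gamma*}\cO_{\tV_\gamma}\]
is an isomorphism. Now apply \eqref{commute}.
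\end{proof}

To treat unions of strata, let $\cI_\tau\subset\cO_{\cV_\tau}$ be the ideal of the complement of the open stratum. On the chart $\tau'$ it is spanned by the $\lambda\in Q_{\tau'}$ with $\tau'\cap\lambda^\perp=\tau$. Define $\cI_\gamma$ on $\tV_\gamma$ in the same way. Write $\ori(\tau/\gamma)$ for the line over $\kk$ spanned by the orientations of $\spn\tau/\spn\gamma$.

\begin{lemma}\label{ideal}
If $\gamma$ is a lift of $\tau$ and $d=\dim\tau-\dim\gamma$, there is a canonical isomorphism
\[Rp_{\gamma*}\cI_\gamma\cong\cI_\tau\otimes\ori(\tau/\gamma)[-d].\]
\end{lemma}

\begin{proof}
We work on a chart $\tau\le\tau'$, where we may replace $\mathcal Y_\gamma$ by $Y_\gamma$. We use Ishida's complex \cite{Ish}, with terms
\[\mathcal C^i=\bigoplus_{\gamma'\ge\gamma,\ \dim\gamma'=\dim\gamma+i}\cO_{Y_{\gamma'}}\otimes\ori(\gamma'/\gamma).\]
On the affine chart of $Y_\gamma$ given by $\gamma''$, its part of weight $\lambda\in\gamma''^\vee\cap\gamma^\perp$ is the compactly supported cellular cochain complex of the strictly convex cone $(\gamma''\cap\lambda^\perp)/\gamma$. This is acyclic unless the cone is a point. So $\mathcal C^\bullet$ resolves $\cI_\gamma$.

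By \eqref{vanish}, $R\Gamma(\cI_\gamma)=\Gamma(\mathcal C^\bullet)$, and all weights lie in $Q_{\tau'}\cap\tau^\perp$. The part of weight $\lambda$ has one summand for each $\gamma'\ge\gamma$ contained in $\lambda^\perp$. By Lemma \ref{star} it computes the compactly supported cohomology of
\[\big((\tau'\cap\lambda^\perp)+\spn\tau\big)/\spn\gamma.\]
This is the product of $\spn\tau/\spn\gamma$ with a strictly convex cone. Its cohomology vanishes unless $\tau'\cap\lambda^\perp=\tau$, in which case it is $\ori(\tau/\gamma)$ in degree $d$.

The summands with $\gamma'\subset\tau$ form a quotient complex of $\Gamma(\mathcal C^\bullet)$, with cohomology $\kk[Q_{\tau'}\cap\tau^\perp]\otimes\ori(\tau/\gamma)$ in degree $d$. By the above, the quotient map identifies $H^d(\cI_\gamma)$ with the submodule $\cI_\tau\otimes\ori(\tau/\gamma)$. The construction involves no choices, so it descends from the charts.
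\end{proof}

For a representation $V$ of $\Aut\tau$ put
\[[\tau;V]=\big[(\iota_{\tau*}\cI_\tau\otimes V)^{\Aut\tau}\big]\in G_0(\cV),\]
and extend this linearly to virtual representations. For a set $W$ of isomorphism classes of types put $\cO_W=\sum_{\tau\in W}[\tau;1]$. We use the same notation on $\tV$.

If $W$ is the set of points of a reduced closed substack $\mathcal Z$, then $\cO_W=[\cO_{\mathcal Z}]$. Indeed, filter $\mathcal Z$ by the reduced closed substacks of types of dimension at least $d$. The $d$-th graded piece of $\cO_{\mathcal Z}$ is the sum of the $(\iota_{\tau*}\cI_\tau)^{\Aut\tau}$ over $\tau\in W$ of dimension $d$, since on each chart both are spanned by the same monomials.

\begin{theorem}\label{euler}
For any set $W$ of isomorphism classes of lifts,
\[s_*\cO_W^{\vir}=\sum_\tau[\tau;\chi_\tau(W)]^{\vir},\qquad\chi_\tau(W)=\sum_\gamma(-1)^{\dim\tau-\dim\gamma}\ori(\tau/\gamma).\]
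The last sum runs over the lifts of $\tau$ with class in $W$, and $\Aut\tau$ acts by permuting them. If the cones $\gamma^\circ$ of these lifts partition $\tau^\circ$, then $\chi_\tau(W)=1$.
\end{theorem}

\begin{proof}
The group $\Aut\gamma$ is the stabilizer of the lift $\gamma$ in $\Aut\tau$. Lemma \ref{ideal} and Frobenius reciprocity give
\[p_*[\gamma;1]=(-1)^{\dim\tau-\dim\gamma}\big[\tau;\operatorname{Ind}_{\Aut\gamma}^{\Aut\tau}\ori(\tau/\gamma)\big].\]
Summing over $W$ and applying \eqref{commute} gives the formula.

An automorphism $a$ of finite order of a real vector space $U$ has determinant $(-1)^{\dim U-\dim U^a}$. So the trace of $a\in\Aut\tau$ on $\chi_\tau(W)$ is
\[\sum_{a\gamma=\gamma}(-1)^{\dim\tau^a-\dim\gamma^a}.\]
If the $\gamma^\circ$ partition $\tau^\circ$, the relatively open cones $(\gamma^\circ)^a$ with $a\gamma=\gamma$ partition $(\tau^\circ)^a$. Additivity of the compactly supported Euler characteristic shows that the trace is $1$.
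\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm3}]
Let $W$ consist of the lifts in which each ordinary leg remains ordinary and no punctured leg acquires a new vertex. Then $\cO_W$ pulls back to the class of the ideal sheaf of $\Delta$, being the difference of the classes of two reduced closed substacks. Every real tropical map has exactly one lift in $W$: take the last segment on each ordinary leg and the first on each punctured leg. So $\chi_\tau(W)=1$ for all $\tau$, and $s_*\cO_W^{\vir}=\sum_\tau[\tau;1]^{\vir}=\cO^{\vir}_{\red}$.
\end{proof}

\begin{example}\label{nonred}
Subdivide $\RR_{\ge0}^2$ along $(1,1)$. Let $\tau$ have a vertex at the origin, joined by an edge of slope $(3,1)$ and length $\ell$ to a vertex carrying one leg, of slope $(-1,1)$. Then $Q_\tau=\mathbb N\ell$, and $K_\tau$ is generated by $3\ell$.

There are two lifts. In the first the leg is based at $(3\ell,\ell)$, and in the second at a new vertex $(2\ell,2\ell)$. Both have monoid $\mathbb N\ell$, and both have puncturing ideal generated by $2\ell$. So $p$ is locally given by two copies of $\Spec\kk[z]/(z^2)$ mapping to $\Spec\kk[z]/(z^3)$. The pushforward of any perfect complex on $\tV$ has even length, while $\cO_{\cV}$ has length three. Hence no twist of $\cO_{\tV}$ by a perfect complex pushes forward to $[\cO_{\cV}]$.
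\end{example}

\section{Pushforward of Chow classes}

We identify $\lambda\in Q_\tau$ with the class of the divisor $z^\lambda=0$, so that $A^*(BT_\tau)$ is the ring $S_\tau$ of polynomials on $\tau$ with rational coefficients. By the localization theorem \cite{Br}, the restriction of $\zeta\in A_*(\cV)$ to $\cV_{\le\tau}$ becomes $\se_\tau(\zeta)[BT_\tau]$ after inverting the non-zero elements of $S_\tau$. The rational function $\se_\tau(\zeta)$ is the \emph{equivariant multiplicity}. For the orbit closure given by a face $\rho\le\tau$, it equals
\[\se(\tau/\rho)=\int_{\tau^\vee\cap\rho^\perp}e^{-\lambda}\,d\lambda,\]
with the measure normalized by $M_\tau\cap\rho^\perp$ \cite[\S5.2]{Br}. If $\tau^\vee\cap\rho^\perp$ is generated by a lattice basis $\lambda_1,\dots,\lambda_r$, this is $1/(\lambda_1\cdots\lambda_r)$.

\begin{lemma}\label{brion}
For $\zeta\in A_*(\tV)$ we have $\se_\tau(p_*\zeta)=\sum_\gamma\se_\gamma(\zeta)/m_\gamma$. The sum runs over the lifts of $\tau$ with $\dim\gamma=\dim\tau$, and $m_\gamma=[N_\tau:N_\gamma]$.
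\end{lemma}

\begin{proof}
The Chow group of a stratum $BT_\gamma$ of $p^{-1}(\cV_{\le\tau})$ with $\dim\gamma<\dim\tau$ is killed by a non-zero element of $M_\tau\cap\gamma^\perp$. The remaining strata are closed points. By excision, after localization $\zeta=\sum_\gamma b_\gamma[BT_\gamma]$, summed over these points. Restricting to $\tV_{\le\gamma}$ gives $b_\gamma=\se_\gamma(\zeta)$. Finally, $BT_\gamma\to BT_\tau$ is a gerbe with group of order $m_\gamma$.
\end{proof}

We now recover a class from its multiplicities. Assume that $n\ge1$, and that there are functions $x_1,\dots,x_k$ on $\Sigma$, integral and linear on each cone, which span every $M_\sigma\otimes\QQ$. Let $v_1$ be the vertex carrying the first leg, and $u_1$ the slope of that leg. As the graph is connected, the functions $x_j(h_{v_1})$ and $\ell_e$ embed $\spn\tau$ in $\RR^k\times\RR^{\mathrm{Edges}(\tau)}$.

For $P\in S_\tau$, let $\widehat P$ be its composite with the orthogonal projection onto $\spn\tau$. This is a polynomial in the $x_j(h_{v_1})$ and $\ell_e$, which are global sections of $\overline{\mathcal M}^{\mathrm{gp}}$ on $\cV_\tau$. So $\widehat P$ defines an operational class. On $\sM_\tau$ it is given by the substitution
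\[\ell_e\mapsto-\psi_e'-\psi_e'',\qquad x_j(h_{v_1})\mapsto\mathrm{ev}_1^*c_1(\cO_X(x_j))+x_j(u_1)\psi_1,\]
where $\psi_e',\psi_e''$ are the cotangent classes at the node $e$.

For an admissible face $\rho\le\tau$, let $r_{\tau\rho}:\spn\tau\to\spn\rho$ forget the lengths of the edges contracted in $\rho$ and then project orthogonally to $\spn\rho$. It is the identity on $\rho$. For a rational function $P$ on $\rho$ put
\begin{equation}\label{Rdef}
R_{\tau\rho}P=(P\circ r_{\tau\rho})\cdot\se(\tau/\rho).
\end{equation}

\begin{proposition}\label{expand}
For $\zeta\in A_*(\cV)$, the functions
\[P_\tau=\sum_{\tau_0<\dots<\tau_r=\tau}(-1)^rR_{\tau_r\tau_{r-1}}\cdots R_{\tau_1\tau_0}\,\se_{\tau_0}(\zeta),\]
summed over chains of admissible faces with $r\ge0$, are polynomials, and
\[\zeta=\sum_\tau\frac1{|\Aut\tau|}\,\iota_{\tau*}\big(\widehat P_\tau\cap[\cV_\tau]\big).\]
\end{proposition}

\begin{proof}
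The rational Chow group of the stratum $\tau$ is $S_\tau^{\Aut\tau}$. For an invariant polynomial $P$, the class $|\Aut\tau|^{-1}\iota_{\tau*}(\widehat P\cap[\cV_\tau])$ is supported on the closure of the stratum and restricts to $P$. By excision and induction over the strata, $\zeta$ has an expansion of the stated form for some invariant polynomials $P_\tau$.

An admissible face $\rho\le\tau$ is identified with its type in $|\Aut\rho|$ ways. Automorphisms fix $v_1$ and permute the edges, so they commute with the orthogonal projections. Taking the multiplicity at $\tau$ therefore gives
\[\se_\tau(\zeta)=P_\tau+\sum_{\rho<\tau}R_{\tau\rho}P_\rho.\]
The sum over chains is the unique solution of this triangular system.
\end{proof}

Together with \eqref{commute}, Lemma \ref{brion} and Proposition \ref{expand} compute $s_*(\zeta^{\vir})$ for every $\zeta\in A_*(\tV)$.

\begin{remark}
The same proofs apply to $p_\gamma:\tV_\gamma\to\cV_\tau$, with all types marked by $\tau$. Take $\zeta=[\tV_\gamma]$ and $\dim\gamma=\dim\tau$. Then $P_\tau=1/m_\gamma$, and the other polynomials vanish because they have negative degree. This recovers \eqref{old}. For evaluation insertions one obtains an expansion of the kind found in \cite{J2}.
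\end{remark}

\section{Refined classes under blowups}\label{sref}

Let $B=\Spec\kk$ with trivial log structure, and let $(X,D_1+\dots+D_k)$ be a simple normal crossings pair. Let $x_j$ be the function on $\Sigma$ given by $D_j$. Numerical data $\Lambda$ consist of a genus, a curve class $\beta$, and contact orders $\alpha_1,\dots,\alpha_n\in\ZZ^k$. We take $n\ge1$, and $\beta\ne0$ if $2g-2+n\le0$. Let $\sM=\sM_\Lambda$ be the corresponding moduli space, and restrict $\cV$ to these contact orders.

We recall the refined class from \cite[\S1]{BNR}. Let $v_i$ carry the $i$-th leg. The stack $\cV$ is the zero locus of the \emph{offsets} $x_j(h_{v_i})$, for $\alpha_{ij}<0$, in an Artin fan. For this fan one may take that of tropical maps whose legs have the slopes $\max(\alpha_{ij},0)$. The class $[\cV]^{\rf}$ is the refined intersection of the fundamental class of the fan with these divisors, and $[\sM_\Lambda]^{\rf}=([\cV]^{\rf})^{\vir}$. Hence
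\begin{equation}\label{multref}
\se_\tau([\cV]^{\rf})=F_\Lambda\cdot\se(\tau/0),\qquad F_\Lambda=\prod_{\alpha_{ij}<0}x_j(h_{v_i}).
\end{equation}

Let $\tX\to X$ be an iterated blowup of strata, and let $w_j$ be the primitive generators of the rays of $\tS$. Let $\Lambda'$ be numerical data on $\tX$ lifting $\Lambda$, with contact orders $\alpha_i'$. Its curve class is determined by $\beta$ and the $\alpha'_i$, which fix its pushforward and its degrees on the exceptional divisors. So $\tM_{\Lambda'}$ is the open and closed part of $\tM$ lying over the stack $\tV_{\Lambda'}$ of lifts with slopes $\alpha'_i$.

\begin{definition}
Let $L$ be a leg with contact order $\alpha$, let $\alpha'$ be a lift of $\alpha$, and put $J=\{j:\alpha'_j\ne0\}$. We define a function $F_{\alpha'}$ on $\sigma(L)$. If the $w_j$ with $j\in J$ do not span a cone of $\tS$ inside $\sigma(L)$, set $F_{\alpha'}=0$. Otherwise call this cone $\kappa$. Every $y\in\sigma(L)$ is uniquely of the form
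\[y=\sum_{j\in J}z_j(y)w_j+y',\]
with $z_j(y)\in\RR$ and $y'$ in a cone of the link of $\kappa$ in $\sigma(L)$. Set
\[t(y)=\max\Big(0,\ \max_{\alpha'_j>0}\frac{-z_j(y)}{\alpha'_j}\Big),\qquad F_{\alpha'}(y)=\prod_{\alpha'_j<0}\max\big(0,\ z_j(y)+t(y)\alpha'_j\big).\]
On the cone of a type $\tau$ put $F_{\Lambda'}=\prod_iF_{\alpha'_i}(h_{v_i})$.
\end{definition}

The function $F_{\Lambda'}$ is continuous and piecewise polynomial. For the trivial blowup it equals $F_\Lambda$.

\begin{lemma}\label{offset}
A point of $\tau^\circ$ has at most one lift with slopes $\alpha'_i$. If it has one, then $F_{\Lambda'}$ is the product of the offsets of the lift. If it has none, then $F_{\Lambda'}$ vanishes there.
\end{lemma}

\begin{proof}
We treat one leg, based at $y$. The slope of a segment has coordinates $\alpha'$ exactly when the cone of the segment contains $\kappa$. In particular there is no such segment if $\kappa$ does not exist. The point $y+tu_L$ has coordinates $z_j(y)+t\alpha'_j$ and the same component $y'$. It lies in the interior of a cone containing $\kappa$ exactly when all these coordinates are positive, and that cone is determined by $y'$.

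So there is at most one such segment. There is one exactly when $z_j(y)+t(y)\alpha'_j>0$ for all $j$ with $\alpha'_j<0$. It then begins at $t=t(y)$, and these numbers are its offsets.
\end{proof}

For a piecewise polynomial $F$ on $\tau$, choose a rational subdivision on whose maximal cones $\omega$ it is polynomial, and put
\begin{equation}\label{Edef}
E_\tau(F)=\sum_\omega F|_\omega\int_{\omega^\vee}e^{-\lambda}\,d\lambda,
\end{equation}
with the measure normalized by $M_\tau$. The integral is additive under subdivision of $\omega$, by the argument of Lemma \ref{brion} applied to the fundamental class of a toric modification. So $E_\tau(F)$ does not depend on the subdivision, and is linear in $F$.

\begin{proof}[Proof of Theorem \ref{mthm4}]
Let $\zeta'\in A_*(\tV_{\Lambda'})$ be the \'etale pullback of the refined class for $\tS$. By Theorem \ref{mthm1}, $\zeta'^{\,\vir}=[\tM_{\Lambda'}]^{\rf}$.

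Let $\gamma$ be a lift of $\tau$ with slopes $\alpha'_i$ and $\dim\gamma=\dim\tau$. By \eqref{multref} for $\tX$ and Lemma \ref{offset}, we have $\se_\gamma(\zeta')=F_{\Lambda'}|_\gamma\cdot\se(\gamma/0)$. The measure normalized by $M_\gamma$ is $m_\gamma$ times the one normalized by $M_\tau$. So the indices cancel in Lemma \ref{brion}, and
\[\se_\tau(p_*\zeta')=\sum_\gamma F_{\Lambda'}|_\gamma\int_{\gamma^\vee}e^{-\lambda}\,d\lambda=E_\tau(F_{\Lambda'}).\]
The last equality holds by Lemma \ref{offset}: the cones $\gamma$ have disjoint interiors, and $F_{\Lambda'}$ vanishes outside their union.

Therefore $\se_\tau\big(p_*\zeta'-[\cV]^{\rf}\big)=E_\tau(F_{\Lambda'}-F_\Lambda)$. Apply Proposition \ref{expand} and \eqref{commute}.
\end{proof}

\begin{example}
Blow up a connected stratum $D_1\cap D_2$. Suppose that the only puncture is the first marking, with contact order $-1$ along $D_1$ and $0$ along the other divisors. Lift it to contact order $-1$ along the strict transform of $D_1$, and keep the other markings ordinary. At $h_{v_1}$ we have $F_\Lambda=x_1$ and $F_{\Lambda'}=\max(0,x_1-x_2)$. The polynomial $P_\tau$ has degree $1-\dim\tau$, so only rays contribute. Writing $y_\tau$ for the position of $v_1$ at the primitive generator of $\tau$, we obtain
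\[s_*[\tM_{\Lambda'}]^{\rf}-[\sM_\Lambda]^{\rf}=-\sum_{\dim\tau=1}\frac{\min\big(x_1(y_\tau),x_2(y_\tau)\big)}{|\Aut\tau|}\,\iota_{\tau*}[\sM_\tau]^{\vir}.\]
The other lift of the puncture has $F_{\alpha'}=\min(x_1,x_2)$, so the sum of the two lifted classes pushes forward to $[\sM_\Lambda]^{\rf}$. Here each offset is the length of a segment, and this cancellation is the additivity behind the invariance theorem of \cite{HHS}.
\end{example}

\end{document}
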